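# SOURIAU'S CONDITION AND POLARIZED SECTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Ziegler proved that Souriau's spectral condition gives back the orbit method. For a compact group it picks out the Borel-Weil module among sections of the prequantum bundle, and for an exponential group its recursive form characterizes the Kirillov-Bernat representation. We give short proofs of both assertions, by evaluating polarized sections at points where a generator acts as a scalar. Fujiwara's restriction theorem, Kostant's convexity theorem and the Borel-Weil theorem are not used.

**Contents.** 0. Introduction. 1. Preliminaries. 2. Exponential groups. 3. Compact groups.

# 0. Introduction

THE ORBIT METHOD makes a unitary representation $\mathcal Q(X)$ out of a coadjoint orbit $X$ by forming the sections of a line bundle $L\to X$ and keeping the polarized ones. It does not say why these should be kept. Souriau [S88] proposed an inequality that any representation belonging to $X$ ought to satisfy, and Ziegler [Z96] recognized in it a constraint tying the joint spectra of commuting generators to the values of their hamiltonians. The central result of his thesis is that such constraints suffice in the two classical cases:

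(0.1) *Exponential groups* [Z96, 4.34]: a representation is $\infty$-quantum for $X$ iff it is a multiple of $\mathcal Q(X)$.

(0.2) *Compact groups* [Z96, 5.23]: a normalized section of $L$ defines a quantum state iff it is antiholomorphic, and the antiholomorphic sections form the only quantum submodule.

The later account [Z13] refers back to the thesis for these results, and we know of no other proofs. For (0.1), the thesis quotes Fujiwara's disintegration of $\mathcal Q(X)$ under an arbitrary connected subgroup [F91] (see [C88, L89] for nilpotent groups). For (0.2), it recasts the inequality on a Bohr compactification, classifies the irreducible quantum modules by Kostant's convexity theorem, and concludes by Frobenius reciprocity and the Borel-Weil theorem.

We shall do without these tools. The generator $\hat Z$ acts on sections as its hamiltonian plus a derivative, and it is enough to look where the derivative drops out.

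- With a real polarization this happens wherever $Z$ fixes a leaf. It gives linear relations among commuting generators, whose coefficients commute with them. One diagonalizes generators and coefficients together.
- With a complex polarization on a compact orbit, it happens where the section is largest. Conversely, the Cauchy-Riemann equations follow from the fact that one eigenvalue cannot be raised.

Our analytic tools are the spectral theorem, the Peter-Weyl theorem and induction in stages. The classical facts behind the construction of $\mathcal Q(X)$ and $L$ are stated in §§2.1 and 3.1. The other topics of the thesis, such as localized states and symplectic induction, are not treated.

$$*\quad *\quad *\quad *$$

**Notation.** Lie groups are second countable, and german letters denote their Lie algebras. We write $g(x)$ and $Z(x)$ for the coadjoint actions of $G$ and $\mathfrak g$, and $\operatorname{orth}(\cdot)$ for annihilators. Inner products are antilinear in the first variable. In a continuous unitary representation $U$, the self-adjoint operator $\hat Z$ is defined by $U(\exp tZ)=e^{it\hat Z}$. A *multiple* of $U$ is a nonzero Hilbert sum of copies of $U$.

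# 1. Preliminaries

We recall the definitions of [Z96]. Let $X=G(x)$ be a coadjoint orbit and $\mathfrak o=\operatorname{orth}(X)$, an $\operatorname{Ad}(G)$-invariant ideal. A subalgebra $\mathfrak a$ is *$X$-abelian* if $[\mathfrak a,\mathfrak a]\subset\mathfrak o$.

**A. Quantum states.** Let $\varphi$ be a unit vector in a unitary $G$-module. Its state $m(g)=(\varphi,g\varphi)$ is *quantum for $X$* if

$$\Bigl|\sum_j c_j\,m(\exp Z_j)\Bigr|\le\sup_{x'\in X}\Bigl|\sum_j c_j\,e^{i\langle x',Z_j\rangle}\Bigr| \tag{1.1}$$

for all finite families of $c_j\in\mathbf C$ and $Z_j\in\mathfrak g$ with $[Z_j,Z_k]\in\mathfrak o$. A nonzero module is quantum if the states of all its unit vectors are.

**B. 0-quantum representations.** A nonzero unitary representation $U$ is *0-quantum for $X$* if, for every $X$-abelian $\mathfrak a$, the map $U\circ\exp_{|\mathfrak a}$ is a representation of $(\mathfrak a,+)$ and each unit vector $\varphi$ has

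$$(\varphi,U(\exp Z)\varphi)=\int_{\mathfrak a^*}e^{i\langle u,Z\rangle}\,d\mu(u)\qquad(Z\in\mathfrak a) \tag{1.2}$$

for a probability measure $\mu$ with $\mu(X_{|\mathfrak a})=1$.

The thesis places $\mu$ on the Bohr compactification of $\mathfrak a^*$. This makes no difference, since $X_{|\mathfrak a}$ is $\sigma$-compact and injects there continuously. Note that $X_{|\mathfrak a}$ need not be closed, so the condition is finer than one on the support of $\mu$.

**C. $\infty$-quantum representations.** To an $X$-abelian ideal $\mathfrak a$, the Lie algebra of a closed connected normal subgroup, one attaches

$$H=\text{stabilizer of }x_{|\mathfrak a}\text{ in }G,\qquad Y=H(x_{|\mathfrak h})\subset\mathfrak h^*. \tag{1.3}$$

Then $U$ is *$(n+1)$-quantum for $X$* if it is $n$-quantum and, for every such $\mathfrak a$,

$$U\simeq\operatorname{Ind}_H^GT,\qquad T(\exp Z)=e^{i\langle x,Z\rangle}\mathbf 1\quad(Z\in\mathfrak a), \tag{1.4}$$

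where $T$ is a continuous representation that is $n$-quantum for $Y$. It is *$\infty$-quantum* if it is $n$-quantum for all $n$.

(The thesis speaks of *the* representation $T$ satisfying (1.4), which exists and is unique by Mackey's little group theorem. Our proofs do not call on this.)

# 2. Exponential groups

## 2.1 The representation $\mathcal Q(X)$

Let $G$ be exponential, meaning that $\exp:\mathfrak g\to G$ is a diffeomorphism. Write $\perp$ for orthogonality under the form $\langle x,[\cdot,\cdot]\rangle$. A *Pukánszky polarization* at $x$ is a subalgebra $\mathfrak b=\mathfrak b^\perp$ such that

$$x+\operatorname{orth}(\mathfrak b)\subset X. \tag{2.1}$$

It has codimension $\frac12\dim X$, and $B=\exp\mathfrak b$ carries the character $\chi(\exp Z)=e^{i\langle x,Z\rangle}$. We take three facts from the classical theory [B72].

(a) Pukánszky polarizations exist, and the class of $\operatorname{Ind}_B^G\chi$ depends only on $X$. This class is $\mathcal Q(X)$.

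(b) The stabilizers $H$ in (1.3) are connected, hence exponential.

(c) A nonabelian exponential Lie algebra has a noncentral abelian ideal [T57].

The following lemma is a standard computation of Pukánszky's (compare [Z96, A.1]).

**2.2 Lemma.** *In the situation (1.3), $\mathcal Q(X)=\operatorname{Ind}_H^G\mathcal Q(Y)$ and $\dim X=\dim Y+2\dim G/H$.*

**Proof.** We have $\mathfrak a\subset\mathfrak a^\perp=\mathfrak h$, and so $\mathfrak a(x)=\operatorname{orth}(\mathfrak h)$. For $Z\in\mathfrak a$ and $k\ge2$, $\operatorname{ad}(Z)^k$ maps $\mathfrak g$ into $\mathfrak o$, whence $\exp(Z)(x)=x+Z(x)$. Thus $x+\operatorname{orth}(\mathfrak h)\subset X$.

Let $\mathfrak b\subset\mathfrak h$ be a Pukánszky polarization at $x_{|\mathfrak h}$. It contains $\mathfrak a$, which is orthogonal to all of $\mathfrak h$. Hence $\mathfrak b^\perp\subset\mathfrak h$, and $\mathfrak b^\perp=\mathfrak b$ holds in $\mathfrak g$. Any $x'\in x+\operatorname{orth}(\mathfrak b)$ restricts to a point $h(x_{|\mathfrak h})$ of $Y$, so $x'\in h(x+\operatorname{orth}(\mathfrak h))\subset X$. Therefore $\mathfrak b$ is also a Pukánszky polarization at $x$. Induction in stages and a count of codimensions give the two formulas. **q.e.d.**

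## 2.2 The spectrum of a monomial representation

The substance of (0.1) is in the next statement. It holds for any Lie group.

**2.3 Proposition.** *Let $B$ be a closed subgroup of a Lie group $G$, and $\chi$ a unitary character of $B$ with differential $ix_{|\mathfrak b}$. If (2.1) holds, then $U=\operatorname{Ind}_B^G\chi$ is 0-quantum for $X=G(x)$.*

**Proof.** $U$ acts by left translations on the $L^2$ completion of the space $\mathcal D$ of smooth functions on $G$, compactly supported modulo $B$, such that

$$f(gb)=\psi(b)^{-1}f(g),\qquad\psi(b)=\chi(b)\,\bigl|\det\operatorname{Ad}(b)_{\mathfrak g/\mathfrak b}\bigr|^{-1/2}.$$

The differential of $\psi$ is $iz$, where $z(Z)=\langle x,Z\rangle+\frac i2\operatorname{Tr}\operatorname{ad}(Z)_{\mathfrak g/\mathfrak b}$ is an $\operatorname{Ad}(B)$-invariant form on $\mathfrak b$. Put $Z^g=\operatorname{Ad}(g^{-1})Z$. Differentiating $f(\exp(-tZ)g)=f(g\exp(-tZ^g))$ gives

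$$(\hat Zf)(g)=z(Z^g)f(g)\qquad\text{whenever }f\in\mathcal D\text{ and }Z^g\in\mathfrak b. \tag{2.4}$$

1\. *The generators commute.* By (2.1) we have $\mathfrak o\subset\mathfrak b$. Also $z$ vanishes on $\mathfrak o$, because $x$ does and $[\mathfrak o,\mathfrak g]\subset\mathfrak b$. So (2.4) shows that $\exp\mathfrak o$ acts trivially. If $\mathfrak a$ is $X$-abelian, the group generated by $\exp\mathfrak a$ therefore acts through an abelian quotient, and $U\circ\exp_{|\mathfrak a}$ is a continuous representation of $(\mathfrak a,+)$.

2\. *They satisfy linear relations.* Give $\mathfrak a$ an inner product and a basis $Z_1,\dots,Z_r$. For $g\in G$, let $\Pi_g$ be the orthogonal projector of $\mathfrak a$ onto

$$\mathfrak a_g=\{Z\in\mathfrak a:Z^g\in\mathfrak b\}.$$

Write $\Pi_gZ_j=\sum_k\Pi_{jk}(g)Z_k$ and $c_j(g)=z\bigl((\Pi_gZ_j)^g\bigr)$. Applying (2.4) to $\Pi_gZ_j$ at each $g$, we obtain

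$$\sum_k\Pi_{jk}\,\hat Z_kf=c_j\,f\qquad(f\in\mathcal D). \tag{2.5}$$

As the $\Pi_{jk}$ are bounded, both sides are square integrable.

3\. *The coefficients commute with the generators.* Collect them into one map $F=(\Pi_{jk},\operatorname{Re}c_j,\operatorname{Im}c_j):G\to\mathbf R^N$. The space $\mathfrak a_g$ is the kernel of a linear map $\mathfrak a\to\mathfrak g/\mathfrak b$ depending continuously on $g$. So $F$ is continuous on each of the finitely many locally closed sets where $\dim\mathfrak a_g$ is constant. Hence $F$ is Borel and $F(G)$ is $\sigma$-compact. Moreover

$$F(\exp(W)\,g\,b)=F(g)\qquad(W\in\mathfrak a,\ b\in B).$$

Indeed, $\operatorname{Ad}(b)$ preserves $\mathfrak b$ and $z$. The factor $\exp(W)$ changes $Z^g$, for $Z\in\mathfrak a$, only by an element of $\mathfrak o\subset\ker z$. Thus the components of $F$ define self-adjoint multiplication operators, whose spectral projections commute with each other and with $U(\exp\mathfrak a)$.

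4\. *Diagonalize.* By the spectral theorem, the Hilbert space is isomorphic to some $L^2(\Omega)$ in which the $\hat Z$ ($Z\in\mathfrak a$) multiply by $\langle u(\omega),Z\rangle$ and the components of $F$ multiply by those of $\tilde F(\omega)$. Here $u:\Omega\to\mathfrak a^*$ and $\tilde F:\Omega\to\mathbf R^N$ are measurable.

The joint spectral projection of $F$ on the set $F(G)$ is the identity. So for almost every $\omega$ there is a $g\in G$ with $\tilde F(\omega)=F(g)$. Since $\mathcal D$ is dense, (2.5) then says that, almost everywhere,

$$\sum_k\Pi_{jk}(g)\,\langle u(\omega),Z_k\rangle=c_j(g)\qquad\text{for all }j.$$

Taking real parts, we see that $u(\omega)$ agrees with $g(x)$ on $\mathfrak a_g=\mathfrak a\cap\operatorname{Ad}(g)\mathfrak b$. Hence some $x'\in\mathfrak g^*$ equals $u(\omega)$ on $\mathfrak a$ and $g(x)$ on $\operatorname{Ad}(g)\mathfrak b$. This $x'$ lies in $g(x+\operatorname{orth}(\mathfrak b))\subset X$.

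So $u(\omega)\in X_{|\mathfrak a}$ almost everywhere, and (1.2) holds with $\mu$ the image of $|\varphi(\omega)|^2d\omega$ under $u$. **q.e.d.**

**2.6 Remark.** The subspaces $\mathfrak a_g$ are those that Mackey's subgroup theorem [M52] would bring in, and restrictions of induced representations of exponential groups are fully decomposed in [B02]. Mackey's theorem requires a well-behaved space of double cosets. We need no such hypothesis, because we diagonalize only the finitely many invariants $F$, whether or not they separate the double cosets.

## 2.3 Characterization of $\mathcal Q(X)$

What remains is to unwind the recursion of §1C, which we do as in the thesis.

**2.7 Theorem (Ziegler).** *Let $G$ be exponential and $X$ a coadjoint orbit. The $\infty$-quantum representations for $X$ are exactly the multiples of $\mathcal Q(X)$. Being $n$-quantum for one $n\ge\frac12\dim X$ already implies being such a multiple.*

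**Proof.** We first show by induction on $n$, for all $G$ and $X$ at once, that a multiple $U$ of $\mathcal Q(X)$ is $n$-quantum. For $n=0$ this is (2.3), since (1.2) passes to Hilbert sums.

Assume it for $n$, and let $\mathfrak a,H,Y$ be as in (1.3). By (2.2), $U\simeq\operatorname{Ind}_H^GT$ where $T$ is a multiple of $\mathcal Q(Y)$, hence $n$-quantum for $Y$. As $\mathfrak a$ is $Y$-abelian and $Y_{|\mathfrak a}=\{x_{|\mathfrak a}\}$, condition (1.2) for $T$ gives the second half of (1.4). So $U$ is $(n+1)$-quantum.

Conversely, let $U$ be $n$-quantum with $2n\ge\dim X$, and induct on $\dim X$. If $X=\{x\}$, then $\mathfrak g$ is $X$-abelian and (1.2) gives $U(\exp Z)=e^{i\langle x,Z\rangle}\mathbf 1$, a multiple of $\mathcal Q(X)$.

Otherwise $\mathfrak g/\mathfrak o$ is nonabelian, and §2.1(c) provides an $X$-abelian ideal $\mathfrak a$ with $[\mathfrak g,\mathfrak a]\not\subset\mathfrak o$. Then $G$ does not fix $x_{|\mathfrak a}$, so $\dim Y\le\dim X-2$ by (2.2). By definition $U\simeq\operatorname{Ind}_H^GT$, where $T$ is $(n-1)$-quantum for $Y$. By induction $T$ is a multiple of $\mathcal Q(Y)$, and by (2.2) $U$ is a multiple of $\mathcal Q(X)$. **q.e.d.**

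# 3. Compact groups

Now $G$ is compact and connected. We identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant inner product, and fix an integral orbit $X=G(\lambda)$.

## 3.1 The modules $H(L)$ and $H^\bullet(L)$

The stabilizer $K$ of $\lambda$ has a character $\chi$ with differential $i\lambda_{|\mathfrak k}$, and $L=G\times_K\mathbf C$. The square integrable sections of $L$ form the module

$$H(L)=\{f\in L^2(G):f(gk)=\overline{\chi(k)}f(g)\text{ for }k\in K\}$$

under left translations. By the Peter-Weyl theorem, each closed submodule is a Hilbert sum of finite-dimensional irreducible submodules, and these consist of smooth functions. Decompose

$$\mathfrak g_{\mathbf C}=\bigoplus_{a\in\mathbf R}\mathfrak g^a,\qquad\mathfrak g^a=\{E:[\lambda,E]=iaE\}.$$

Then $\mathfrak g^0=\mathfrak k_{\mathbf C}$, $\overline{\mathfrak g^a}=\mathfrak g^{-a}$, and $\lambda$ vanishes on $\mathfrak g^a$ for $a\ne0$.

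Put $(R_Zf)(g)=\frac d{dt}f(g\exp tZ)\big|_{t=0}$ and extend complex-linearly in $Z$. The *antiholomorphic* sections are the solutions of the Cauchy-Riemann equations

$$R_{\bar E}f=0\qquad\text{for all }E\in\mathfrak g^a,\ a>0. \tag{3.1}$$

We read these in the sense of distributions, so that they define a closed submodule $H^\bullet(L)$. Its elements will turn out to be smooth.

This submodule is nonzero by the construction of $L$. Indeed, the thesis obtains $L$ from a highest vector $\xi$ in the Cartan-Weyl module of highest weight $\lambda$. It satisfies $k\xi=\chi(k)\xi$ and $\mathfrak g^a\xi=0$ for $a>0$, so $f(g)=(g\xi,\xi)$ solves (3.1).

## 3.2 Two evaluations

**3.2 Lemma.** *Each nonzero finite-dimensional submodule $V\subset H(L)$ contains a vector $v\neq0$ such that $f(g)=(gv,f)$ for all $f\in V$, and $\hat\lambda v=|\lambda|^2v$.*

**Proof.** Define $v$ by $f(e)=(v,f)$. Then $f(g)=(g^{-1}f)(e)=(gv,f)$, so $v\ne0$. Taking $g=k\in K$ gives $kv=\chi(k)v$. Now differentiate along $k=\exp t\lambda$. **q.e.d.**

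**3.3 Lemma.** *Let $f\ne0$ be a smooth element of $H^\bullet(L)$, and let $|f|$ attain its maximum at $g$. Then*

$$(\hat Zf)(g)=\langle g(\lambda),Z\rangle f(g)\qquad\text{for all }Z\in\mathfrak g.$$

**Proof.** Translating $f$, we may assume $g=e$. Consider the linear form $y(Z)=i(R_Zf)(e)/f(e)$ on $\mathfrak g_{\mathbf C}$. On $\mathfrak g$ it equals $(\hat Zf)(e)/f(e)$, and it is real there because $e$ is a critical point of $|f|^2$. It vanishes on $\mathfrak g^a$ for $a<0$ by (3.1), hence for $a>0$ by conjugation. On $\mathfrak k$ it equals $\lambda$, since $f\in H(L)$. So $y=\lambda$. **q.e.d.**

## 3.3 Characterization of $H^\bullet(L)$

**3.4 Theorem (Ziegler).** *A unit vector $f\in H(L)$ defines a quantum state for $X$ exactly when $f\in H^\bullet(L)$. Moreover $H^\bullet(L)$ is irreducible, so that no other submodule of $H(L)$ is quantum.*

**Proof.** 1. *Quantum implies antiholomorphic.* Suppose the state of $f$ satisfies (1.1). Fix $Z\in\mathfrak g$, and let $\mu$ be the spectral measure of $\hat Z$ in this state. The function $(\sin(\varepsilon s)/\varepsilon)^{2N}$ is a trigonometric polynomial $\sum c_je^{it_js}$, bounded by $s^{2N}$. So (1.1), with $Z_j=t_jZ$, gives

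$$\int\Bigl(\frac{\sin\varepsilon s}{\varepsilon}\Bigr)^{2N}d\mu(s)\le\bigl(|\lambda||Z|\bigr)^{2N}.$$

Letting $\varepsilon\to0$ (Fatou) and then $N\to\infty$, we find that $\mu$ is carried by the interval $|s|\le|\lambda||Z|$. Thus $f$ lies in the intersection $S$, over all $Z$, of the corresponding spectral subspaces of the $\hat Z$. This is a closed submodule, since $G$ permutes these subspaces.

It is therefore enough to show that each nonzero finite-dimensional submodule $V\subset S$ lies in $H^\bullet(L)$. Take $v$ as in (3.2) and $E\in\mathfrak g^a$ with $a>0$. Then

$$\hat\lambda\,Ev=(|\lambda|^2+a)\,Ev.$$

But $\hat\lambda\le|\lambda|^2$ on $S$, so $Ev=0$. Hence $(R_{\bar E}f')(g)=(gEv,f')=0$ for all $f'\in V$, which is (3.1).

2\. *$H^\bullet(L)$ is irreducible.* Otherwise it contains two orthogonal nonzero finite-dimensional submodules. Some nonzero combination $f$ of their vectors (3.2) vanishes at $e$, hence on $K$, and satisfies $\hat\lambda f=|\lambda|^2f$. At a maximum $g$ of $|f|$, (3.3) gives $\langle g(\lambda),\lambda\rangle=|\lambda|^2$. This forces $g(\lambda)=\lambda$, so $g\in K$ and $f=0$, a contradiction. In particular, $H^\bullet(L)$ is finite-dimensional and consists of smooth functions.

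3\. *Antiholomorphic implies quantum.* By (3.3), the eigenvalues of $\hat Z$ on $H^\bullet(L)$ are values of $\langle\cdot,Z\rangle$ on $X$, so $\mathfrak o$ acts by zero. Given $Z_j$ as in (1.1), the $\hat Z_j$ therefore commute on $H^\bullet(L)$ and have a common orthonormal eigenbasis $(f_\alpha)$. By (3.3) again, there are points $x_\alpha\in X$ with $\hat Z_jf_\alpha=\langle x_\alpha,Z_j\rangle f_\alpha$ for all $j$. For a unit vector $f\in H^\bullet(L)$ we get

$$\sum_jc_j\,m(\exp Z_j)=\sum_\alpha|(f_\alpha,f)|^2\sum_jc_j\,e^{i\langle x_\alpha,Z_j\rangle},$$

and (1.1) follows because $\sum_\alpha|(f_\alpha,f)|^2=1$. **q.e.d.**

**3.5 Remarks.** (a) Finding a point of the orbit above a weight by maximizing a section is an idea of Guillemin and Sternberg [G82]; see also [G05, proof of Theorem 2.4]. Ziegler notes in [Z96, 5.18] that it shows the Borel-Weil module to be quantum, and step 3 is a version of that remark. The vector $v$ is the usual reproducing kernel, as in [K68], and raising an extreme eigenvalue is the basic device of highest weight theory. The saving comes from steps 1 and 2, which pass from the inequality to the differential equations without classifying modules or counting multiplicities.

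(b) Step 1 uses (1.1) only for $Z_j$ proportional to one another. Within $H(L)$, the inequality for single observables thus implies it for all commuting families.

# References

[B72] P. Bernat, N. Conze, M. Duflo, M. Lévy-Nahas, M. Raïs, P. Renouard and M. Vergne, *Représentations des groupes de Lie résolubles*, Dunod, Paris, 1972.

[B02] A. Baklouti, A. Ghorbel and H. Hamrouni, Sur les représentations mixtes des groupes de Lie résolubles exponentiels, *Publ. Mat.* **46** (2002) 179–199.

[C88] L. Corwin and F. P. Greenleaf, Spectrum and multiplicities for restrictions of unitary representations in nilpotent Lie groups, *Pacific J. Math.* **135** (1988) 233–267.

[F91] H. Fujiwara, Sur les restrictions des représentations unitaires des groupes de Lie résolubles exponentiels, *Invent. Math.* **104** (1991) 647–654.

[G82] V. Guillemin and S. Sternberg, Geometric quantization and multiplicities of group representations, *Invent. Math.* **67** (1982) 515–538.

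[G05] V. Guillemin and R. Sjamaar, Convexity theorems for varieties invariant under a Borel subgroup, arXiv:math/0504537.

[K68] S. Kobayashi, Irreducibility of certain unitary representations, *J. Math. Soc. Japan* **20** (1968) 638–642.

[L89] R. L. Lipsman, Orbital parameters for induced and restricted representations, *Trans. Amer. Math. Soc.* **313** (1989) 433–473.

[M52] G. W. Mackey, Induced representations of locally compact groups I, *Ann. of Math.* **55** (1952) 101–139.

[S88] J.-M. Souriau, Quantification géométrique, in *Physique quantique et géométrie*, Hermann, Paris, 1988, 141–193.

[T57] O. Takenouchi, Sur la facteur-représentation d'un groupe de Lie résoluble de type (E), *Math. J. Okayama Univ.* **7** (1957) 151–161.

[Z96] F. Ziegler, *Méthode des orbites et représentations quantiques*, thesis, Université de Provence, 1996; arXiv:1011.5056. Numbers refer to its first paper.

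[Z13] F. Ziegler, Localized quantum states, arXiv:1310.7882.
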